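# On algebraically closed algebras of continuous functions and finite-sheeted coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the compact Hausdorff spaces $X$ for which the algebra $C(X)$ is algebraically closed: this happens if and only if every finite-sheeted covering of every cozero subset of $X$ is trivial. The criterion holds degree by degree. With closed subsets in place of cozero ones, it characterizes approximate solvability. Both results follow from a superposition theorem: the general equation of degree $n$ can be solved by a finite chain of trinomial equations $w^k+aw+b=0$ whose coefficients depend continuously on the quantities found before. We also determine all possible values of the degree up to which equations over $C(X)$ are solvable. In particular, there is a continuum on which every function has roots of all orders, but some quintic has no root.

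## Introduction

The subject of this paper is the solvability of algebraic equations with continuous coefficients. Let $X$ be a compact Hausdorff space, and let $C(X)$ be the algebra of continuous complex-valued functions on $X$. This algebra is called *algebraically closed* if every monic polynomial
$$P(w)=w^n+f_1w^{n-1}+\dots+f_n,\qquad f_1,\dots,f_n\in C(X),\quad n\ge1,$$
has a root in $C(X)$. We ask for which spaces this is so.

Our starting point is the work of S. A. Grigorian and R. N. Gumerov [1], which in turn builds on that of E. A. Gorin and V. Ya. Lin [2]. A *separable* polynomial, that is, one with no multiple roots at any point of $X$, defines an $n$-sheeted covering of $X$. The polynomial is *totally reducible*, that is, a product of monic linear factors, exactly when this covering is trivial. It is shown in [1, Theorem 3] that all $n$-sheeted coverings of a compact connected abelian group are trivial if and only if its character group is $n!$-divisible. Question 2 of [1] asks whether divisibility of $H^1(X,\mathbb Z)$ plays the same role for other spaces. When multiple roots are allowed, the roots no longer form a covering, and this approach does not apply directly.

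The general problem goes back to D. Deckard and C. Pearcy [3], who proved that $C(X)$ is algebraically closed for totally disconnected and for linearly ordered compact spaces. R. S. Countryman [4] solved it for first countable spaces. The locally connected case was settled by O. Hatori, T. Miura and K. Niijima [5], [6]. In both cases $C(X)$ is algebraically closed as soon as every function has a square root, and then $X$ is hereditarily unicoherent. Later examples showed that general spaces behave differently. There are spaces of arbitrary dimension for which $C(X)$ has roots of all orders [7] or is algebraically closed [8], and roots of one order may exist without roots of another [9]. Approximate solvability of the binomial equations $w^m=f$ was characterized in [10] for one-dimensional spaces and in [7] in general. To our knowledge, no criterion for general equations over an arbitrary compact space has been available, either for exact or for approximate solvability.

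We obtain both criteria. Every monic polynomial of degree at most $n$ over $C(X)$ has a root if and only if every $n$-sheeted covering of every cozero subset of $X$ is trivial. It is enough to solve the trinomial equations $w^k+aw+b=0$ with $k\le n$ (Theorem 1). Approximate roots exist if and only if all $n$-sheeted coverings of closed subsets are trivial (Theorem 2). Triviality of bundles over closed subsets appeared earlier, as one of several conditions, in the theorem of K. Grove and G. K. Pedersen on diagonalization of normal matrices over $C(X)$ [11].

The first criterion attaches to $X$ a class of finite groups, namely those whose principal bundles over cozero sets are all trivial. We determine exactly which classes occur (Theorem 3). It follows that square and cube roots suffice to solve all equations of degree at most four over any $C(X)$. From degree five on, each degree imposes a new condition, even if roots of all orders exist. The examples are inverse limits obtained by repeatedly adjoining roots, a method due to B. Cole [12] and used in [7]–[9].

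The construction behind the criteria also bears on Hilbert's thirteenth problem for algebraic functions [13]. V. I. Arnold [14] and V. Ya. Lin [15] found topological obstructions to expressing the root of the general equation through algebraic functions of few variables. Their results require the superposition to have no extra branches or no extra branch points. We show that, if extra branching and continuous substitutions are allowed, the two-variable functions defined by $w^k+aw+b=0$ suffice in every degree (Theorem 4). Functions of one variable do not suffice (Theorem 5); the idea of that proof is due to A. G. Khovanskii [16]. Hilbert's problem itself, where the substitutions must be algebraic, is not settled by these results.

There are five sections. The first fixes terminology and contains two lemmas on cocycles. The second constructs a tower of trinomial equations over which a given polynomial becomes totally reducible. The third proves the two criteria, the fourth treats equations of prescribed degree, and the last concerns superpositions.

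## 1. Preliminaries

All spaces are Hausdorff and all mappings are continuous. A *continuum* is a nonempty compact connected space, not necessarily metrizable. An $n$-sheeted covering of $U$ is *trivial* if it is isomorphic over $U$ to $U\times\{1,\dots,n\}$. This is equivalent to triviality of the associated principal $S_n$-bundle of orderings of the fibers.

A *cozero set* in $X$ is a set $\{\varphi>0\}$, where $\varphi:X\to[0,1)$ is a mapping. Cozero sets are preserved by preimages, finite intersections and countable unions. An open-closed part of a cozero set is a cozero set. Every open subset of a metric space is a cozero set, and in a compact space the cozero sets form a base.

The group $S_n$ acts on $\mathbb C^n$ by $(gz)_{g(i)}=z_i$. Vieta's formulas give a homeomorphism of $\mathbb C^n/S_n$ onto the space of monic complex polynomials of degree $n$. We therefore regard a monic polynomial $P$ of degree $n$ over $C(X)$ as a mapping $x\mapsto P_x\in\mathbb C^n/S_n$, where the orbit $P_x$ consists of all orderings of the roots at $x$. A *factorization* of $P$ over $W\subset X$ is a mapping $s:W\to\mathbb C^n$ such that $s(x)\in P_x$ for all $x\in W$. Thus $P$ is totally reducible if and only if it has a factorization over $X$.

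For a monic polynomial $Q$ over $C(X)$ put
$$X[Q]=\{(x,w)\in X\times\mathbb C: Q(x,w)=0\}.$$
This space is compact if $X$ is compact. Sections of the projection $X[Q]\to X$ are the same as roots of $Q$.

A trinomial $w^k+aw+b$, $k\ge2$, over $C(X)$ is called *special* if at each point of $X$ either it has $k$ distinct roots or $a=b=0$. A *tower* of length $m$ over $X$ is a sequence of spaces
$$X_0=X,\qquad X_j=X_{j-1}[Q_j],\quad j=1,\dots,m,$$
where $Q_j$ is a special trinomial over $C(X_{j-1})$. Its *degree* is the largest degree of the $Q_j$. Each $X_j$ is closed in $X\times\mathbb C^j$. We use the same letter for a function or a polynomial and for its pull-back to a higher level of a tower.

Let $G$ be a finite group. A *$G$-cocycle* on $X$ consists of two cozero sets $A,B$ and a locally constant function $c:A\cap B\to G$. It *splits* if there are locally constant functions $\alpha:A\to G$ and $\beta:B\to G$ such that
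$$\alpha=\beta c\quad\text{on } A\cap B. \tag{1}$$
We say that $X$ is *$G$-closed* if every $G$-cocycle on $X$ splits, and we denote the class of all such finite groups $G$ by $\mathcal G(X)$.

A cocycle defines a principal $G$-bundle over $A\cup B$ with sections $u$ over $A$ and $v$ over $B$ such that $v=cu$. A global section has the form $\alpha u$ over $A$ and $\beta v$ over $B$. Hence the bundle is trivial exactly when the cocycle splits.

**Lemma 1.** *A compact space $X$ is $G$-closed if and only if every principal $G$-bundle over every cozero subset of $X$ is trivial.*

*Proof.* Sufficiency has just been explained. Suppose that $X$ is $G$-closed, and let $T$ be a principal bundle over $U=\{\varphi>0\}$. If $T$ is trivial over two cozero sets, then it is trivial over their union. By induction, $T$ is trivial over every compact subset of $U$.

In particular, $T$ is trivial over each of the sets $O_i=\{2^{-i-2}<\varphi<2^{-i}\}$, $i\ge0$, which cover $U$. The sets $O_i$ with even $i$ are pairwise disjoint, and so are those with odd $i$. Thus $U$ is the union of two cozero sets over which $T$ is trivial, and therefore $T$ is trivial. $\square$

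**Lemma 2.** *The class $\mathcal G(X)$ is closed under subgroups, quotient groups and extensions.*

*Proof.* Let $G\in\mathcal G(X)$, and let $c$ take values in a subgroup $H$. Choose $G$-valued $\alpha,\beta$ satisfying (1). Then $\alpha H=\beta H$ on $A\cap B$. Fix a representative $r(gH)$ of each coset. The functions $r(\alpha H)^{-1}\alpha$ and $r(\beta H)^{-1}\beta$ take values in $H$ and satisfy (1).

A cocycle with values in a quotient of $G$ lifts to $G$ by a choice of representatives. The image of a splitting of the lift splits the original cocycle.

Finally, let $N$ and $G/N$ belong to $\mathcal G(X)$, and let $c$ be a $G$-cocycle. Split it modulo $N$ and lift the splitting to locally constant $G$-valued functions $\alpha_0,\beta_0$. The cocycle $c'=\beta_0c\alpha_0^{-1}$ takes values in $N$, so $\alpha_1=\beta_1c'$ for suitable $\alpha_1,\beta_1$. Then $\alpha_1\alpha_0$ and $\beta_1\beta_0$ split $c$. $\square$

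## 2. Construction of a tower of trinomials

In this section $X$ is an arbitrary space. We first show that a cocycle can be split by adjoining roots of trinomials. Then we show that factoring a polynomial, however its roots collide, amounts to splitting finitely many cocycles in succession.

Let $\Delta_k\subset\mathbb C^2$ be the set of pairs $(a,b)$ for which $w^k+aw+b$ has distinct roots. Let $Z_k\subset\mathbb C^k$ be the set of all orderings of the roots of these trinomials. Then $Z_k\to\Delta_k$ is a principal $S_k$-bundle, and $\Delta_k$, being the complement of a complex curve, is path connected. The set $Z_k$ is invariant under multiplication by positive numbers.

Moreover, $Z_k$ is path connected. Indeed, the function $w\mapsto kw-w^k$ has $k-1$ simple critical points with distinct critical values. The monodromy group of the family $w^k-kw+b$ is therefore transitive and generated by transpositions, so it is all of $S_k$.

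**Lemma 3.** *Let a finite group $G$ act linearly on $\mathbb C^k$. Let $Z\subset\mathbb C^k$ be a nonempty path connected set, invariant under $G$ and under multiplication by positive numbers, on which $G$ acts freely. For every $G$-cocycle $(A,B,c)$ on $X$ there are mappings $u:A\to Z$ and $v:B\to Z$ such that $v=cu$ on $A\cap B$ and the function*
$$q:X\to\mathbb C^k/G,\qquad q=Gu\ \text{ on }A,\qquad q=Gv\ \text{ on }B,\qquad q=0\ \text{ elsewhere},$$
*is continuous.*

*Proof.* Write $A=\{\varphi>0\}$ and $B=\{\psi>0\}$, and put $t=\psi/(\varphi+\psi)$ on $A\cup B$. Fix $z_0\in Z$. For each $g\in G$ choose a path $\gamma_g:[0,1]\to Z$ that equals $z_0$ on $[0,1/3]$ and $g^{-1}z_0$ on $[2/3,1]$. For $x\in A\cap B$ set
$$u_0(x)=\gamma_{c(x)}(t(x)),\qquad v_0(x)=c(x)u_0(x).$$
Set $u_0=z_0$ on $A\setminus B$ and $v_0=z_0$ on $B\setminus A$.

The function $u_0$ is continuous on $A\cap B$ and constant on $\{t<1/3\}$. These two open sets cover $A$, so $u_0$ is continuous. In the same way $v_0$ is continuous, since it is constant on $\{t>2/3\}$. Both functions are bounded. Hence $u=(\varphi+\psi)u_0$ and $v=(\varphi+\psi)v_0$ have the required properties. $\square$

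For $G=S_k$ and $Z=Z_k$, the mapping $q$ is a special trinomial. It is separable over $A\cup B$, and $u,v$ are its factorizations over $A$ and $B$.

**Lemma 4.** *For every $S_k$-cocycle on $X$ there is a tower of length $k-1$ and degree at most $k$ such that the pull-back of the cocycle to the top level splits.*

*Proof.* We use induction on $k$, the case $k=1$ being trivial. Let $Q$ be the special trinomial given by Lemma 3, with factorizations $u$ and $v=cu$.

At a point $(x,w)\in X[Q]$ lying over $A$ we have $w=u_i(x)$ for a unique index $i$, and this index is locally constant. Over $B$ we similarly have $w=v_j(x)$. Over $A\cap B$ the two indices satisfy $j=c(i)$.

Let $\alpha_0$ be the transposition of $i$ and $k$, and let $\beta_0$ be the transposition of $j$ and $k$; either is the identity if its two indices coincide. The cocycle $c'=\beta_0c\alpha_0^{-1}$ on $X[Q]$ fixes $k$, so it takes values in $S_{k-1}$. By induction, $\alpha_1=\beta_1c'$ on the top level of a tower of length $k-2$ over $X[Q]$. There $\alpha_1\alpha_0$ and $\beta_1\beta_0$ split $c$. $\square$

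Now let $P$ be a monic polynomial of degree $n\ge2$ over $C(X)$. We use a variant of the Fox–Neuwirth cell decomposition [17]. Two points of $\mathbb C^n$ belong to the same *cell* if they give the same signs ($+$, $-$ or $0$) to all the numbers $\operatorname{Re}(z_i-z_j)$ and $\operatorname{Im}(z_i-z_j)$. There are finitely many cells. They are relatively open convex cones of real dimensions from $2$ to $2n$, and the boundary of a cell is a union of cells of smaller dimension. The only $2$-cell is the diagonal.

The group $S_n$ permutes the cells. If $z$ and $gz$ lie in the same cell, then their real parts are the same numbers arranged in the same order, and so are their imaginary parts. Hence
$$\text{a permutation that preserves a cell fixes it pointwise.} \tag{2}$$

Let $V_d$ be the union of the cells of dimension at least $d$. It is open and invariant, $V_{2n+1}=\varnothing$, and $V_2=\mathbb C^n$. For a $d$-cell $e$ put
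$$N_e=\{z\in V_d:\ \operatorname{dist}(z,e)<\operatorname{dist}(z,e')\text{ for every $d$-cell } e'\ne e\}.$$
For fixed $d$ these sets are open and pairwise disjoint, and
$$e\subset N_e\subset e\cup V_{d+1},\qquad N_{ge}=gN_e.$$
Consider the sets
$$A=\{x:P_x\subset V_{d+1}\},\qquad B=\Big\{x:P_x\subset\bigcup_{\dim e=d}N_e\Big\}.$$
They are preimages of open subsets of the metrizable space $\mathbb C^n/S_n$, so they are cozero sets. Their union is $\{x:P_x\subset V_d\}$.

**Lemma 5.** *For every factorization $s$ of $P$ over $A$ there are a factorization $s'$ over $B$ and a locally constant function $c:A\cap B\to S_n$ such that $s'=cs$ on $A\cap B$.*

*Proof.* Mark one cell in each $S_n$-orbit of $d$-cells, and let $N$ be the union of the sets $N_e$ over the marked cells. For every $d$-cell $e$ choose $g_e\in S_n$ such that $g_ee$ is marked.

If $x\in A\cap B$, then $s(x)$ belongs to exactly one $N_e$, and $e$ depends locally constantly on $x$. Put $c(x)=g_e$ and $s'(x)=c(x)s(x)$.

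If $x\in B\setminus A$, then all points of the orbit $P_x$ lie in $d$-cells. By (2), exactly one of these points lies in a marked cell. Let $s'(x)$ be that point. In both cases
$$s'(x)\in P_x\cap N. \tag{3}$$

The function $s'$ is continuous on the open set $A\cap B$. Let $x_0\in B\setminus A$, and let $O$ be a neighborhood of $s'(x_0)$. Every other point of $P_{x_0}$ lies in an unmarked cell, so it has a neighborhood $N_e$ disjoint from $N$. For $x$ close to $x_0$, the orbit $P_x$ is contained in the union of $O$ and these neighborhoods. By (3), $s'(x)\in O$. Thus $s'$ is continuous on $B$. $\square$

Apply Lemma 4 to the cocycle $(A,B,c)$. On the top level of a tower of length $n-1$ we obtain $\alpha,\beta$ satisfying (1). Over $A\cap B$ we have
$$\alpha s=\beta cs=\beta s'.$$
Hence $\alpha s$ and $\beta s'$ together form a factorization of $P$ over the set of points of the top level at which $P_x\subset V_d$.

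We carry out this step for $d=2n,2n-1,\dots,2$, each time replacing $X$ by the top level just constructed. No extension is needed for $d=2n$, because then $A$ is empty. None is needed for $d=2$ either, because then $B$ is the whole space. The remaining $2n-3$ steps give the following result.

**Proposition.** *For every space $X$ and every monic polynomial $P$ of degree $n\ge2$ over $C(X)$, there is a tower $X_0,\dots,X_m$ of degree at most $n$ and length $m=(n-1)(2n-3)$ such that $P$ is totally reducible over $C(X_m)$.*

## 3. Criteria of solvability

**Theorem 1.** *Let $X$ be a compact space and let $n\ge2$. The following conditions are equivalent.*

(a) *Every monic polynomial of degree $k$, $1\le k\le n$, over $C(X)$ has a root.*

(b) *Every trinomial $w^k+aw+b$, $2\le k\le n$, over $C(X)$ has a root.*

(c) *Every $n$-sheeted covering of every cozero subset of $X$ is trivial.*

(d) *The space $X$ is $S_n$-closed.*

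*In particular, $C(X)$ is algebraically closed if and only if all finite-sheeted coverings of all cozero subsets of $X$ are trivial.*

*Proof.* Conditions (c) and (d) are equivalent by Lemma 1, and (a) implies (b). Consider the auxiliary condition

(e) every special trinomial of degree at most $n$ over $C(X)$ has a root.

Clearly (b) implies (e). We show that (c) also implies (e). A special trinomial of degree $k\le n$ defines a $k$-sheeted covering $E$ of the cozero set $U=\{|a|+|b|>0\}$. After adding $n-k$ trivial sheets we obtain a trivial covering, with disjoint sections $\sigma_1,\dots,\sigma_n$. The least $i$ for which $\sigma_i(x)\in E$ is a locally constant function of $x$. So $E$ has a section, which is a root over $U$. The roots of $w^k+aw+b$ tend to zero with $a$ and $b$. Hence this root extends by zero to a continuous root on $X$.

Finally, assume (e). Then every tower of degree at most $n$ over $X$ has a section. Indeed, the pull-back of $Q_j$ along a section of $X_{j-1}\to X$ is a special trinomial over $C(X)$, and its root gives a section of $X_j\to X$. Pulling back the factorization in the Proposition along a section proves (a). Pulling back the splitting in Lemma 4 proves (d). $\square$

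**Example 1.** In a totally disconnected compact space, a cozero set is a disjoint union of compact open sets, and every finite-sheeted covering of such a set is trivial. So Theorem 1 recovers the first of the results of [3] quoted above.

**Example 2.** Let $X=(\{0\}\cup\{1/k:k\in\mathbb N\})\times[0,1]$. All finite-sheeted coverings of $X$ itself are trivial. Put
$$A=\{(x,y)\in X:y>\tfrac12-x\},\qquad B=\{(x,y)\in X:y<\tfrac12+x\},$$
and let $c=(-1)^k$ on the part of $A\cap B$ where $x=1/k$. A locally constant function on $A$ takes one and the same value on the intervals $A\cap\{x=1/k\}$ for all large $k$, because $(1/k,1)\to(0,1)\in A$. The same is true of $B$. Hence $c$ does not split, and some quadratic equation over $C(X)$ has no root.

We turn to approximate solvability. A polynomial $P$ has *approximate roots* if $\inf_{h\in C(X)}\|P(h)\|=0$, where the norm is the supremum norm.

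**Theorem 2.** *Let $X$ be a compact space and let $n\ge2$. Every monic polynomial of degree $k$, $1\le k\le n$, over $C(X)$ has approximate roots if and only if every $n$-sheeted covering of every closed subset of $X$ is trivial.*

*Proof.* *Necessity.* We first show that the conclusion follows from the statement
$$\text{for every closed }K\subset X,\text{ every separable trinomial of degree $n$ over }C(K)\text{ is totally reducible.} \tag{4}$$

Let $T$ be a principal $S_n$-bundle over a closed set $F$. Cover $F$ by cozero subsets $U_1,\dots,U_r$ of $F$ over which $T$ is trivial. We prove by induction on $j$ that $T$ is trivial over every compact $K\subset U_1\cup\dots\cup U_j$. This is clear for $j=1$.

For $j>1$, choose a cozero subset $A$ of $K$ that contains $K\setminus U_j$ and has closure in $U_1\cup\dots\cup U_{j-1}$. Put $B=K\cap U_j$. Then $T$ is trivial over $A$ and over $B$, so over $K=A\cup B$ it is given by a cocycle $c$. Lemma 3 provides a separable trinomial over $C(K)$ with factorizations $u$ and $v=cu$. By (4) it has a factorization over $K$. This factorization equals $\alpha u$ on $A$ and $\beta v$ on $B$, where $\alpha,\beta$ are locally constant and satisfy (1). Thus $T$ is trivial over $K$.

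Now suppose that approximate roots exist. The identity $P=(w-h)R+P(h)$ and induction on the degree show that totally reducible polynomials are dense among the monic polynomials of degree $n$. Given a separable trinomial $Q$ over $C(K)$, extend its coefficients to $X$ and approximate it by a totally reducible polynomial $Q'$. The distances between distinct roots of $Q$ are bounded below on $K$. If $Q'$ is close enough to $Q$, replacing each root of $Q'$ by the nearest root of $Q$ gives a factorization of $Q$ over $K$. This proves (4).

*Sufficiency.* As in the proof of Theorem 1, the hypothesis implies that every $k$-sheeted covering of a closed subset has a section when $k\le n$. Let $P$ be monic of degree between $2$ and $n$, and take the tower given by the Proposition. Extend the coefficients $a_j,b_j$ of $Q_j$ to $X\times\mathbb C^{j-1}$, and extend the factorization $(z_i)$ of $P$ to $X\times\mathbb C^m$.

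We claim that every neighborhood $O$ of $X_j$ in $X\times\mathbb C^j$ contains the graph of a mapping $X\to\mathbb C^j$. For $j=0$ there is nothing to prove. Let $j\ge1$, and let $k$ be the degree of $Q_j$. By compactness, there are $\delta>0$ and a neighborhood $O'$ of $X_{j-1}$ such that
$$y\in O',\quad |Q_j(y,w)|\le\delta\qquad\Longrightarrow\qquad (y,w)\in O. \tag{5}$$

Let $\rho(\eta)$ be the largest modulus of a root of $w^k+aw+b$ with $|a|+|b|\le\eta$. Since $\rho(\eta)\to0$ as $\eta\to0$, we can choose $\eta>0$ such that
$$|a|+|b|\le\eta,\quad |w|\le\rho(\eta)\qquad\Longrightarrow\qquad |w^k+aw+b|\le\delta.$$
The set of points where $|a_j|+|b_j|\ge\eta$ and $Q_j$ has a multiple root is closed. It misses $X_{j-1}$, because $Q_j$ is special there. Shrink $O'$ so that it misses this set too.

By induction, $O'$ contains the graph of a mapping $h$. Let $F$ and $F'$ be the closed subsets of $X$ on which $(|a_j|+|b_j|)(x,h(x))$ is at least $\eta$ and at most $\eta$, respectively. Over $F$ the trinomial $Q_j(x,h(x),\cdot)$ is separable, so it has a continuous root $w(x)$. On $F\cap F'$ we have $|w(x)|\le\rho(\eta)$. By the Tietze theorem, $w$ extends over $F'$ with the same bound. By (5), the graph of $(h,w)$ lies in $O$. The claim follows.

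For $\varepsilon>0$, the set where $|P(z_1)|<\varepsilon$ is a neighborhood of $X_m$. If it contains the graph of $h$, then the function $x\mapsto z_1(x,h(x))$ is an approximate root of $P$ with error less than $\varepsilon$. $\square$

**Corollary 1.** *If $X$ is compact and $\dim X\le1$, the conditions of Theorem 2 hold if and only if all $n$-sheeted coverings of $X$ itself are trivial.*

*Proof.* Only sufficiency needs proof. A separable trinomial over a closed set $K$ is a mapping $K\to\Delta_n$. Since $\Delta_n$ is a connected open subset of $\mathbb C^2$ and $\dim X\le1$, this mapping extends to $X$. The extension is totally reducible by hypothesis, so (4) holds. $\square$

In particular, the space of Example 2 has approximate roots in all degrees. We also obtain a counterpart of [1, Theorem 3] for polynomials with multiple roots.

**Corollary 2.** *A nontrivial compact connected abelian group $\Sigma$ satisfies the conditions of Theorem 2 if and only if its character group $\widehat\Sigma$ has rank one and is $n!$-divisible.*

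*Proof.* In rank one we have $\dim\Sigma=1$, and it suffices to combine Corollary 1 with [1, Theorem 3]. Suppose that $\chi_1,\chi_2$ are independent characters. There is a homomorphism $\widehat\Sigma\to\mathbb R^2$ taking them to the standard basis. Its dual $\mathbb R^2\to\Sigma$, followed by $(\chi_1,\chi_2)$, is the universal covering of the torus. Hence $\Sigma$ contains a simple closed curve, which has nontrivial $n$-sheeted coverings. $\square$

## 4. Equations of prescribed degree

By Theorem 1, solvability of all equations up to a given degree depends only on the class $\mathcal G(X)$. The same is true of binomial equations.

**Lemma 6.** *For a compact space $X$ and $m\ge2$, the following are equivalent: $X$ is $\mathbb Z/m$-closed; every $f\in C(X)$ has an $m$-th root; the Čech group $H^1(U,\mathbb Z)$ is $m$-divisible for every cozero set $U$.*

*Proof.* The $m$-th roots of $f$ form a principal $\mathbb Z/m$-bundle over $\{f\ne0\}$. A section of this bundle extends by zero to an $m$-th root on $X$. Conversely, given a cocycle, apply Lemma 3 to the group of $m$-th roots of unity acting on $Z=\mathbb C\setminus\{0\}$. We obtain $f\in C(X)$ equal to $u^m$ on $A$ and to $v^m$ on $B$. An $m$-th root of $f$ has the form $\alpha u$ on $A$ and $\beta v$ on $B$, so the cocycle splits.

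For the last condition, recall that $H^1(U,\mathbb Z)$ is the group of homotopy classes of mappings $U\to\mathbb C\setminus\{0\}$. Such a mapping has an $m$-th root exactly when its class is divisible by $m$. Every class is represented by a function in $C(X)$: multiply a unimodular representative by a function $\varphi$ with $U=\{\varphi>0\}$, and extend by zero. $\square$

We shall show that Lemma 2 is the only restriction on $\mathcal G(X)$. The next lemma provides bundles that stay nontrivial during the construction.

**Lemma 7.** (a) *Let a finite group $G$ act on a compact space $\widetilde Y$ whose orbit space $Y$ is a continuum. Then $G$ permutes the components of $\widetilde Y$ transitively, and $Y=Y'/H$, where $Y'$ is any component and $H$ is its stabilizer.*

(b) *Let a finite group $H$ act on a continuum $Y'$, and let $T$ be a connected principal $S$-bundle over $Y'/H$. If $S$ is a finite simple group that is not a quotient of $H$, then the pull-back $T'$ of $T$ to $Y'$ is connected.*

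*Proof.* (a) The projection onto $Y$ is open and closed. Hence every nonempty open-closed subset of $\widetilde Y$ meets every orbit. There are therefore at most $|G|$ components, and each of them is open-closed and meets every orbit. Both assertions follow.

(b) The groups $S$ and $H$ act on $T'$, and their actions commute. The orbit spaces $T'/S=Y'$ and $T'/H=T$ are connected. By (a), each group acts transitively on the finite set $\Pi$ of components of $T'$. Since the actions commute and $H$ is transitive, all points of $\Pi$ have the same stabilizer in $S$. This stabilizer is therefore normal.

If it is $S$, then $\Pi$ is a single point, as required. Otherwise $S$ acts simply transitively on $\Pi$. The centralizer of this action is isomorphic to $S$ and also acts simply transitively. Since $H$ is transitive, it maps onto this centralizer, contrary to the hypothesis. $\square$

**Theorem 3.** *A nonempty class $\mathcal C$ of finite groups, closed under isomorphism, equals $\mathcal G(X)$ for some compact space $X$ if and only if it is closed under subgroups, quotient groups and extensions. In that case $X$ can be chosen to be a continuum that has a connected principal $S$-bundle for every finite simple group $S\notin\mathcal C$.*

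*Proof.* Necessity is Lemma 2. For sufficiency we start with the Hawaiian earring $Y_0$. For each finite simple group $S\notin\mathcal C$ choose a connected principal $S$-bundle $T_S$ over $Y_0$, by assigning generators of $S$ to finitely many of the circles. Call a continuum $Y$ with a surjection onto $Y_0$ *admissible* if all the bundles $T_S$ have connected pull-backs to $Y$. An inverse limit of admissible continua with surjective bonding mappings over $Y_0$ is admissible, because an inverse limit of continua is connected.

*Step 1.* Let $Y$ be admissible, and let $(A,B,c)$ be a $G$-cocycle on $Y$ with $G\in\mathcal C$. Embed $G$ in some $S_k$, $k\ge2$, and apply Lemma 3 with $Z=Z_k$. The space
$$\widetilde Y=\{(y,z)\in Y\times\mathbb C^k:z\in q(y)\}$$
is compact, and $\widetilde Y/G=Y$. The cocycle splits on $\widetilde Y$: define $\alpha$ and $\beta$ by $z=\alpha u(y)$ over $A$ and $z=\beta v(y)$ over $B$.

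Let $Y'$ be a component of $\widetilde Y$. Its stabilizer belongs to $\mathcal C$, and so does every quotient of the stabilizer. By Lemma 7, $Y'$ maps onto $Y$ and is admissible. The cocycle splits on $Y'$.

*Step 2.* Choose one group from each isomorphism class in $\mathcal C$, and well-order all cocycles on $Y$ with values in these groups. Apply Step 1 to their pull-backs one after another, taking inverse limits at limit ordinals. We obtain an admissible continuum $Y^+$, mapping onto $Y$, on which all these cocycles split.

*Step 3.* For $\xi<\omega_1$ put $Y_{\xi+1}=Y_\xi^+$, and take inverse limits at limit ordinals. Let $X=Y_{\omega_1}$. This continuum is admissible.

By the Stone–Weierstrass theorem, every continuous function on $X$ factors through some $Y_\xi$ with $\xi<\omega_1$. A $G$-cocycle on $X$ is determined by the finitely many cozero sets $A$, $B$ and $c^{-1}(g)$, $g\in G$. All of them are preimages of cozero sets in a single $Y_\xi$. Since $X\to Y_\xi$ is surjective, those sets define a cocycle on $Y_\xi$ whose pull-back is the given one. If $G\in\mathcal C$, it splits on $Y_{\xi+1}$ and hence on $X$. Thus $\mathcal C\subset\mathcal G(X)$.

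Conversely, let $G\in\mathcal G(X)$. By Lemma 2, each composition factor $S$ of $G$ belongs to $\mathcal G(X)$. By Lemma 1, every principal $S$-bundle over $X$ is trivial. Since $X$ is admissible, $S\in\mathcal C$. Therefore $G\in\mathcal C$. $\square$

**Corollary 3.** *Let $X$ be compact. If every function in $C(X)$ has a square root and a cube root, then every monic polynomial of degree at most four over $C(X)$ is totally reducible.*

*Proof.* By Lemma 6, $\mathcal G(X)$ contains $\mathbb Z/2$ and $\mathbb Z/3$. By Lemma 2, it contains $S_4$. Apply Theorem 1 and divide out the roots one at a time. $\square$

**Corollary 4.** *For every $n\ge4$ there is a continuum $X$ such that every function in $C(X)$ has roots of all orders and every monic polynomial of degree at most $n$ is totally reducible, but some trinomial $w^{n+1}+aw+b$ over $C(X)$ has no root. Moreover, $X$ has a connected $(n+1)$-sheeted covering.*

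*Proof.* Let $\mathcal C$ consist of the finite groups each of whose composition factors is cyclic or is a quotient of a subgroup of $S_n$. This class is closed under subgroups, quotients and extensions. It contains $S_n$ and all cyclic groups. It does not contain the simple group $A_{n+1}$, whose order exceeds $n!$.

Take $X$ from Theorem 3 and apply Lemma 6 and Theorem 1. If $T$ is a connected principal $A_{n+1}$-bundle over $X$, then $T/A_n$ is the required covering. $\square$

Consider the supremum of those $n$ for which all monic equations of degree at most $n$ over $C(X)$ are solvable. As $X$ ranges over compact spaces, it takes exactly the values
$$1,\ 2,\ 4,\ 5,\ 6,\ \dots,\ \infty.$$
The value $3$ is excluded by Corollary 3, and the finite values from $4$ on occur by Corollary 4. The values $1$, $2$ and $\infty$ come from the classes of trivial groups, of $2$-groups and of all finite groups. By Countryman's theorem [4], the continua in Corollary 4 cannot be first countable.

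**Remark.** Question 2 of [1] asks whether $k!$-divisibility of $H^1(X,\mathbb Z)$ forces all $k$-sheeted coverings of a continuum $X$ to be trivial. In this literal form it fails for the real projective plane. Suppose, however, that $H^1(U,\mathbb Z)$ is $k!$-divisible for *every* cozero set $U\subset X$. Then the answer is positive for $k\le4$, by Lemmas 6, 2 and 1. It is negative for every $k\ge5$: add trivial sheets to the covering given by Corollary 4 with $n=4$.

## 5. Superpositions of algebraic functions

The Proposition does not require compactness. It can therefore be applied to the general equation, whose coefficients are the coordinate functions on $\mathbb C^n$.

**Theorem 4.** *Let $n\ge2$ and $m=(n-1)(2n-3)$. There are integers $k_1,\dots,k_m\in\{2,\dots,n\}$ and continuous functions*
$$a_j,b_j:\mathbb C^n\times\mathbb C^{j-1}\to\mathbb C\quad(1\le j\le m),\qquad z_i:\mathbb C^n\times\mathbb C^m\to\mathbb C\quad(1\le i\le n)$$
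*with the following property. For every $f=(f_1,\dots,f_n)\in\mathbb C^n$ and every solution $w_1,\dots,w_m$ of the chain of equations*
$$w_j^{k_j}+a_j(f,w_1,\dots,w_{j-1})\,w_j+b_j(f,w_1,\dots,w_{j-1})=0,\qquad j=1,\dots,m,$$
*one has*
$$w^n+f_1w^{n-1}+\dots+f_n=\prod_{i=1}^n\bigl(w-z_i(f,w_1,\dots,w_m)\bigr).$$

*Proof.* Apply the Proposition with $X=\mathbb C^n$. Each $X_j$ is closed in $\mathbb C^n\times\mathbb C^j$. Extend the coefficients of the trinomials and the resulting factorization by the Tietze theorem. $\square$

Suppose that $f$ ranges over a compact set. By Kolmogorov's theorem [18], the real and imaginary parts of $a_j,b_j,z_i$ are then superpositions of addition and continuous functions of one real variable. Thus the only multivalued operations needed to solve the general equation are the two-variable functions defined by $w^k+aw+b=0$. The formula is valid on the discriminant as well, and for every choice of branches.

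For $n\ge5$, two variables cannot be replaced by one. Khovanskii [16] proved the corresponding statement for analytic substitutions, using the solvability of local monodromy. Lemma 7 allows us to carry his argument over to continuous substitutions.

**Theorem 5.** *Let $n\ge5$, and let $X_0$ be a neighborhood of the origin in the plane $\mathbb C^2$ with coordinates $a,b$. For $j=1,\dots,m$ let*
$$X_j=\{(x,w)\in X_{j-1}\times\mathbb C:F_j(w,t_j(x))=0\},$$
*where $t_j\in C(X_{j-1})$ and $F_j(w,t)$ is a complex polynomial, monic of positive degree in $w$. Then $w^n+aw+b$ has no root in $C(X_m)$.*

*Proof.* We construct by induction a compact neighborhood $D_j$ of the origin, a space $Y_j$ obtained from $D_j$ by successively adjoining roots of binomials, and a mapping $Y_j\to X_j$ over $D_j$. We arrange that $Y_j$ has exactly one point over the origin. To start, let $Y_0=D_0$ be a small closed ball.

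Suppose that $Y_{j-1}$ has been constructed. Regard $t_j$ as a function on $Y_{j-1}$, and let $t^0$ be its value at the point over the origin. By Puiseux's theorem there are $r\ge1$ and a function $h$, holomorphic near zero, such that
$$F_j(h(\tau),t^0+\tau^r)=0.$$
Since $Y_{j-1}$ is compact and has only one point over the origin, $t_j$ is uniformly close to $t^0$ over a sufficiently small compact neighborhood $D_j$. Restrict to $D_j$ and adjoin a root $\tau$ of $\tau^r=t_j-t^0$. The resulting space $Y_j$ has one point over the origin, and $h(\tau)$ defines the required mapping to $X_j$.

Choose finitely many based loops in $\Delta_n$ whose monodromies generate $S_n$, and let $L$ be their union. After a rescaling $(a,b)\mapsto(\lambda^{n-1}a,\lambda^nb)$ we may assume that $L\subset D_m$. The preimage $T$ of $L$ in $Z_n$ is connected. It is a principal $A_n$-bundle over the continuum $T/A_n$.

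Pull the binomial extensions back to $T/A_n$ and pass to a component at each step. By Lemma 7(a), each of the resulting continua is the quotient of the next one by a cyclic group. By Lemma 7(b), the pull-back $T'$ of $T$ to the last continuum $Y'$ is connected. Also, $Y'$ maps to $X_m$ over $L$.

A root of $w^n+aw+b$ on $X_m$ would give a root $\zeta$ on $Y'$. For $(y,z)\in T'$, the index $i$ with $z_i=\zeta(y)$ would be locally constant, hence constant. This is impossible, since $A_n$ acts on $T'$ and permutes the indices transitively. $\square$

We have made no attempt to minimize the length of the chain in Theorem 4.

**Question.** What is the order of growth, as $n\to\infty$, of the least number of trinomial equations needed in Theorem 4?
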